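\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On goal-minimal graphs of prescribed diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of diameter $k$ is goal-minimal if, whenever an edge is deleted, the two ends of that edge become the only pair of vertices at distance more than $k$.
Ky\v{s} conjectured in 1980 that such graphs exist for every $k$.
Examples have so far been found for only finitely many values of $k$.
We prove the conjecture for every $k\ge 18$ and, together with the known small examples, for every $k$ except possibly $17$.
For each even $k\ge4$ we obtain infinitely many such graphs.
The constructions are explicit. They are assembled from pairs of trees that read the same words in opposite directions, and for odd $k$ these pieces are arranged along an affine plane of even order.
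\end{abstract}

\section{Introduction}
Graphs in this paper are finite and have no loops or multiple edges.
A graph is \emph{diameter-$k$-critical} if it has diameter $k$ and the deletion of any edge increases the diameter.
A graph $G$ of diameter $k$ is \emph{goal-minimally $k$-diametric}, or \emph{$k$-GMD}, if for every edge $uv$ and all vertices $x,y$,
$$d_{G-uv}(x,y)>k \quad\mbox{if and only if}\quad \{x,y\}=\{u,v\}.$$
Thus every edge is critical, and the only witness to its criticality is its own pair of ends.

Diameter-critical graphs have been studied since the 1960s, mostly with regard to their number of edges; see F\"uredi \cite{F}, Loh and Ma \cite{LM}, and the recent proof of the Murty--Simon conjecture by Das and Fox \cite{DF}.
For goal-minimal graphs the difficulty lies already in their existence.
Ky\v{s} \cite{K} introduced these graphs in 1980 and conjectured that
\begin{equation}\label{conj}
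\mbox{there is a $k$-GMD graph for every positive integer $k$.}
\end{equation}
He gave examples for $k\in\{1,2,3,4,6\}$.
Gliviak and Plesn\'ik \cite{GP} constructed further examples with $k=3$.
Plesn\'ik \cite{P} found examples for $k\in\{5,7,8,10,12,14\}$, as well as infinite families for $k=4$ and $k=6$.
Using lifts of small graphs, Gy\"urki \cite{G12} obtained examples for $k=9$ and $k=13$ and an infinite family for $k=5$.
He also studied the weaker notion in which the diameter may be less than $k$ \cite{G09}, and with Maz\'ak \cite{GM} he gave an efficient algorithm for testing goal-minimality.
To our knowledge, \eqref{conj} has been verified for only finitely many $k$.

It is not hard to see where the difficulty comes from.
A $k$-GMD graph has girth at least $k+2$.
An edge-maximal graph of girth at least $k+2$ has diameter at most $k$, but maximality provides only one short path between two non-adjacent vertices, and that path may be destroyed by deleting an edge.
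On the other hand, the cycle of length $k+2$ provides two short paths, but its diameter is only about $k/2$.

We treat the two parities separately. For even diameter we prove more than \eqref{conj} asks.
\begin{thm}\label{Thm-even}
For every even integer $k\ge 4$, there are infinitely many $k$-GMD graphs.
\end{thm}

Odd diameters need a more elaborate construction.
\begin{thm}\label{Thm-odd}
For every odd integer $k\ge 7$ with $k\notin\{9,13,17\}$, there is a $k$-GMD graph.
\end{thm}

The values $k\in\{1,2,3,5,9,13\}$ are covered by the examples in \cite{K,P,G12}.
Hence \eqref{conj} holds for every $k\neq 17$.
We have not been able to decide the case $k=17$.

Both proofs are self-contained and rest on one building block (Lemma~\ref{key}).
It consists of a tree of prefixes and a tree of suffixes on the same set of words; this is the digit-reversal pairing familiar from the van der Corput sequence.
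The block has the required short paths, but its diameter is too small, and we create distant vertices by gluing blocks together.
Two blocks suffice for even $k$.
For odd $k$ we glue them according to the incidence graph of an affine plane with one parallel class removed, which is the standard dense graph without 4-cycles.

We write $d_G(u,v)$ for the distance between $u$ and $v$ in $G$, and we put $g:=k+2$ throughout.
The length of a path is its number of edges.
A vertex is \emph{inside} a path if it lies on the path and is not one of its ends.

Section~2 describes the building block.
Theorems~\ref{Thm-even} and~\ref{Thm-odd} are proved in Sections~3 and~4, respectively.

\section{Key lemma}
We call a pair $\{u,v\}$ of distinct vertices \emph{safe} in $G$ if $d_G(u,v)\le k$ and $d_{G-e}(u,v)\le k$ for every edge $e\neq uv$.
A pair that is safe in a subgraph of $G$ is safe in $G$.
Two vertices are a safe pair if they are joined by two edge-disjoint paths of length at most $k$, and also if they lie on a common cycle of length $g$.
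By definition, $G$ is $k$-GMD provided that
\begin{equation}\label{crit}
\mbox{$G$ has girth at least $g$, some pair has distance at least $k$, and all pairs are safe.}
\end{equation}

Let $N\ge1$ satisfy $L:=g-2(N-1)\ge 4$, and let $A_1,\dots,A_N$ be finite sets of size at least two.
For a word $z\in A_1\times\dots\times A_N$ and $1\le i\le N$, put
$$x_i(z):=(z_1,\dots,z_{i-1})\quad\mbox{and}\quad y_i(z):=(z_{i+1},\dots,z_N).$$
The prefixes $x_i(z)$ form a tree with edges $x_i(z)x_{i+1}(z)$.
The suffixes $y_i(z)$ form a second, disjoint tree with edges $y_i(z)y_{i+1}(z)$.
For each word $z$, join $x_N(z)$ to $y_1(z)$ by a new \emph{middle path} of length $\lambda(z)\in\{\lfloor L/2\rfloor,\lceil L/2\rceil\}$.
The resulting graph is a \emph{double tree} if
$$\lambda(z)+\lambda(z')=L\quad\mbox{whenever $z$ and $z'$ differ in exactly one position.}$$

\begin{lem}\label{key}
In a double tree, every cycle containing exactly two middle paths has length at least $g$, and every pair of vertices is safe.
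\end{lem}

\begin{proof}
Let $S_z$ be the path $x_1(z)\cdots x_N(z)\cdots y_1(z)\cdots y_N(z)$ through the middle path of $z$.
Suppose that two words $z,z'$ differ first in position $i$ and last in position $j$.
Then the cycle $C(z,z')$ through their two middle paths consists of the parts of $S_z$ and $S_{z'}$ between $x_i(z)=x_i(z')$ and $y_j(z)=y_j(z')$. Its length is
\begin{equation}\label{cyc}
2(N-i)+2(j-1)+\lambda(z)+\lambda(z')=g+2(j-i)+\big(\lambda(z)+\lambda(z')-L\big).
\end{equation}
This equals $g$ if $i=j$ and exceeds $g$ if $i<j$, which proves the first assertion.

Now let $u,v$ be distinct vertices. Suppose first that they lie on a common path $S_z$.
If both lie on the subpath from $x_i(z)$ to $y_i(z)$ for some $i$, then changing position $i$ of $z$ gives a cycle of length $g$ through them.
Otherwise $\{u,v\}=\{x_i(z),y_j(z)\}$ with $i<j$.
Changing positions $i$ and $j$ then gives two edge-disjoint paths from $u$ to $v$, each of length at most $2(N-1)+\lceil L/2\rceil\le k$.

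So assume that no $S_z$ contains both $u$ and $v$.
Say that a vertex of $S_z$ \emph{fixes} position $p$ (to the value $z_p$) if it lies strictly between $x_p(z)$ and $y_p(z)$.
A vertex lies on $S_{z'}$ exactly when $z'$ agrees with it in all the positions that it fixes.
Hence some positions are fixed by $u$ and $v$ to different values. Let $i$ be the first and $j$ the last of them.
Choose words $z,z'$ that differ only in such positions, with $u\in S_z$ and $v\in S_{z'}$.
Since $u$ and $v$ fix both $i$ and $j$, each of them lies strictly between $x_j$ and $y_i$ on its own path.
So they lie on $C(z,z')$ and split it into two arcs of length at least $2(j-i)+2$.
By \eqref{cyc}, both arcs have length at most $k$ unless
$$\lambda(z)=\lambda(z')=(L+1)/2\quad\mbox{and one arc has length exactly }2(j-i)+2.$$

In this last case $i<j$.
Reversing all words interchanges the two trees, so we may assume that the short arc passes through $x_i(z)$.
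Then $u$ and $v$ immediately follow $x_j(z)$ and $x_j(z')$, respectively.
If $j<N$, neither of them fixes position $N$. We change this position in both words in the same way, which shortens both middle paths, and we are done.

Let $j=N$. The short arc has length at most $2N\le k$, so we only need to consider the deletion of an edge $e$ on it.
By symmetry between $u$ and $v$, assume that $e\ne x_N(z')v$.
Let $z''$ be obtained from $z'$ by replacing its last entry with $z_N$.
Then $z''\ne z$ and $\lambda(z)+\lambda(z'')=L$.
Walk from $u$ along $S_z$ to the first suffix shared with $S_{z''}$, then back along $S_{z''}$ to $x_N(z'')=x_N(z')$, and then to $v$.
This avoids $e$ and has length at most
$$(\lambda(z)-1)+2(N-2)+\lambda(z'')+1=k.\qedhere$$
\end{proof}

\section{The even case}
Here we let two double trees share their suffix tree.

\begin{proof}[\bf Proof of Theorem \ref{Thm-even}]
Write $k=2h+2s$ with $h\ge1$ and $s\in\{h,h+1\}$.
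Let $q\ge2$ be arbitrary and put $Q:=\mathbb Z_q^h$.
Let $C:=Q$ if $s=h$, and $C:=Q\times\{1,2\}$ if $s=h+1$. For $c\in C$, let $\bar c$ be its component in $Q$.

Let $Z$ be the tree of all suffixes of the words $(z,c)=(z_1,\dots,z_h,c)$, where $z\in Q$ and $c\in C$.
It has depth $h+1$, and we call its leaves $(z,c)$ \emph{points}.
Let $X$ and $Y$ be two copies of the tree of all prefixes of the words in $Q$.
They have depth $h$, and we call their leaves \emph{rows} and \emph{columns}, respectively.
Form $G$ by joining each point $(z,c)$ to the row $z$ and to the column $z+\bar c$ by new paths of length $s$, called \emph{bridges}.

The trees $X$ and $Z$, with the bridges between them, form a double tree $D_X$ with $N=h+1$ and $\lambda\equiv s+1$.
In the same way, $Y$ and $Z$ give a double tree $D_Y$ on the words $(z+\bar c,c)$.
We check \eqref{crit}.

Every cycle contains a positive even number of bridges.
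If it contains two, then it lies in $D_X$ or $D_Y$ and Lemma~\ref{key} applies.
If it contains at least six, its length is at least $6s\ge g$.
Suppose it contains four. If $s=h+1$, its length is at least $4s=g$.
If $s=h$, a row and a column have bridges to only one common point.
So the cycle also contains a path between two distinct leaves of one of the trees, and its length is at least $4s+2=g$.

The roots of $X$ and $Y$ have distance at least $2h+2s=k$.

By Lemma~\ref{key}, it remains to show that $d_{G-e}(u,v)\le k$ for every edge $e$ and all $u\in D_X-Z$ and $v\in D_Y-Z$.
Suppose first that $u$ is inside a bridge and $e$ lies between $u$ and the row at its end.
Then $u$ reaches a point in at most $s-1$ steps.
If $v\in Y$, we continue along a bridge and through $Y$ in at most $s+2h$ steps.
If $v$ is inside a bridge, we continue through $Z$ in at most $2(h+1)+s-1$ steps.
Either way the total is at most $k$. The same argument applies with $u$ and $v$ interchanged.

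In all other cases, $u$ reaches a row and $v$ reaches a column in at most $h$ steps in $G-e$.
A row $z$ and a column $z'$ are joined by two edge-disjoint paths of length at most $2h+2$.
Indeed, each $c$ with $\bar c=z'-z$ gives a path of length $2s$.
If $s=h$ there is only one such $c$, but then $c'=z'-z-(1,0,\dots,0)$ gives a path of length $2s+2$ through two sibling points.
This finishes the case $s=h+1$, where $k=4h+2$.

Let $s=h$, so that $k=4h$.
If neither $u$ nor $v$ is a root, they reach a row and a column in at most $h-1$ steps, and we are again done.
Finally, suppose that $u$, say, is the root of $X$.
Using rows below two different children of $u$, we find two edge-disjoint paths of length $3h$ from $u$ to any given column. Hence $d_{G-e}(u,v)\le 4h$.

Thus $G$ is $k$-GMD, and its order tends to infinity with $q$.
\end{proof}

\section{The odd case}
In a $k$-GMD graph with $k\ge2$, any two edges with a common end lie on a cycle of length exactly $g$.
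So for odd $k$ we need a cycle of this odd length through every two bridges at a vertex. An affine plane will supply these cycles.

The values of $k$ in Theorem~\ref{Thm-odd} are exactly those for which
$$g=4s+\rho,\quad\mbox{where either $\rho=1$ and $s\ge2$, or $\rho=3$ and $s\ge5$.}$$
We fix such $s$ and $\rho$, and put
$$t:=(\rho+1)/2,\qquad n:=s+1-t\ge 2,\qquad R:=k-(s-1)=3s+\rho-1.$$

\subsection{The construction}
Let $F$ be the field with $2^n$ elements. Fix a basis $e_1,\dots,e_n$ of $F$ over $\mathbb F_2$, and write $z=\sum z_ie_i$ for $z\in F$.
A \emph{point} is a pair $(c,z)\in F^2$.
The \emph{line} with slope $m$ and intercept $y$ is $\{(c,mc+y):c\in F\}$.
For a point $P=(c,z)$, let $P^*:=(c,z+e_1)$.
For a line $a$, let $a^*:=\{P^*:P\in a\}$. This is the parallel line whose intercept differs from that of $a$ by $e_1$.

\medskip
\noindent{\bf Point trees.}
For $c\in F$, consider the basis
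$$w^c_1:=e_1,\qquad w^c_i:=e_i+\sum_{j>i}c_je_j\quad(2\le i\le n).$$
It does not depend on $c_1$ or $c_2$.
The \emph{word} of the point $(c,z)$ is the coordinate vector $\zeta\in\mathbb F_2^n$ of $z$ in this basis.
The first position in which two elements of $F$ differ is the same in the bases $(e_i)$ and $(w_i^c)$.
The point is \emph{shallow} if $c_1+\zeta_1+\dots+\zeta_n=0$, and \emph{deep} otherwise.

To form the \emph{point tree} $Z_c$, take the tree of suffixes of length at most $n-1$ of the words in $\mathbb F_2^n$.
Attach each point $(c,z)$ to the suffix $(\zeta_2,\dots,\zeta_n)$ by a path, called its \emph{stem}.
The stem has length $t-1$ if the point is shallow and length $t$ if it is deep; a stem of length zero means that its two ends are identified.
The stems of $P$ and $P^*$ together form a path of length $\rho$, which we call a \emph{link}.

\medskip
\noindent{\bf Line trees.}
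For a slope $m$, take the tree of prefixes of length at most $n-1$ of the words in $\mathbb F_2^n$.
Attach the line with slope $m$ and intercept $y$ to the prefix $(y_1,\dots,y_{n-1})$ by a stem of length $t$.
This is the \emph{whole tree} of slope $m$, and it has depth $s$.
Deleting its root leaves two \emph{half trees} of depth $s-1$, one for each value of $y_1$.
The \emph{line trees} that we use are the following.
\begin{itemize}
\item If $\rho=1$: the whole tree of slope $0$, and the half tree with $y_1=0$ of every other slope.
\item If $\rho=3$: both half trees of slope $0$, and the whole tree of every other slope.
\end{itemize}
A line is \emph{present} if it belongs to one of these trees.
At least one of $a,a^*$ is always present, and all lines are present when $\rho=3$.

\medskip
Let $G$ be obtained from the disjoint union of all point trees and line trees by joining each present line to each of its points by a new path of length $s$, called a \emph{bridge}.

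Two lines of one tree whose intercepts differ first in position $i$ have distance $2(s+1-i)$ in that tree.
Two points of $Z_c$ whose words differ last in position $j$ have distance $2(j-1)$ plus the lengths of their stems.
Hence every tree has diameter at most $2s$, a half tree has diameter $2s-2$, and distinct points or lines of one tree are at distance at least $\rho$ in it.

For $c\in F$ and a line tree $T$, let $D(c,T)$ consist of $T$, the bridges between $T$ and $Z_c$, and the smallest subtree of $Z_c$ containing the ends of these bridges.
It contains all of $Z_c$ if $T$ is whole.

\begin{lem}\label{lem-girth}
Each $D(c,T)$ is a double tree. Moreover, $G$ has girth at least $g$ and contains two vertices at distance at least $k$.
\end{lem}
\begin{proof}
Index the bridges of $D(c,T)$ by the words of their points, omitting the constant first entry if $T$ is a half tree.
Two intercepts agree in their first $i$ positions exactly when the words of the corresponding points do.
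So $T$ provides the prefix tree and $Z_c$ provides the suffix tree.
Let $\sigma$ be the length of the stem of a point.
If $T$ is whole, then $N=n$ and $\lambda=t+s+\sigma$.
If $T$ is a half tree, then $N=n-1$ and $\lambda=t+s+\sigma+1$.
Changing one entry of a word interchanges shallow and deep points, so the condition on $\lambda$ reads in both cases $2(n-1)+2t+2s+\rho=g$. This is true.

Every cycle of $G$ contains a positive even number of bridges.
If it contains two, Lemma~\ref{key} applies, and if it contains at least six, its length is at least $6s\ge g$.
Suppose it contains four.
Two lines have at most one common point, so the cycle also contains a path between distinct points or distinct lines of one tree.
Its length is therefore at least $4s+\rho$.

If $\rho=1$, the roots of the whole tree and of a half tree have distance at least $s+2s+(s-1)=k$.
Let $\rho=3$. Parallel lines have no common point, so a path between the two half trees has length at least $\min\{2s+3,4s\}=2s+3$.
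Hence their roots have distance at least $2(s-1)+2s+3=k$.
\end{proof}

\subsection{Distances after deleting an edge}
From now on we fix an edge $e$ of $G$ and write $d'$ for the distance in $G-e$.
We use three kinds of paths.

\begin{itemize}
\item[(P1)] Let $u$ be a vertex of one of the trees that is not a point or a line.
Then $u$ has two edge-disjoint paths in its tree to distinct points or lines.
They have length $s$ if $u$ is the root of a whole tree, and at most $s-1$ otherwise.
If $u$ is inside a link, or inside the path of length $2t$ between two sibling lines, we follow that path in both directions.
Otherwise we descend through the two children of $u$; in a point tree we descend to shallow points, which lie on different links.

\item[(P2)] Present lines $a,b$ of different slopes are joined by two edge-disjoint paths, of lengths $2s$ and $2s+\rho$.
The first consists of the two bridges to the point $a\cap b$.
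The second consists of two bridges and the link of the point $a\cap b^*$, which lies in a different point tree.

\item[(P3)] Let $P,Q$ be points in different point trees.
One of the lines $PQ^*$ and $P^*Q$ is present. With one link it gives an \emph{odd path} from $P$ to $Q$, of length $2s+\rho$.
One of the lines $PQ$ and $P^*Q^*$ is present, and its slope differs from that of $PQ^*$. It gives an \emph{even path} from $P$ to $Q$.
If $\rho=3$ we take the line $PQ$, so the even path has length $2s$ and the two paths are edge-disjoint.
If $\rho=1$, the even path has length at most $2s+2$, and the two paths share at most the links containing $P$ and $Q$.
\end{itemize}

\begin{lem}\label{lem-dist}
The following hold.
\begin{itemize}
\item[(i)] If $b$ is a present line and $u$ is in a line tree of a different slope, then $d'(b,u)\le 3s$.
\item[(ii)] If $Q$ is a point and $u$ is in a different point tree, then $d'(Q,u)\le R$, unless $\rho=1$ and $e$ is a link containing $Q$ or $u$.
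\item[(iii)] If $b$ is a line of $T$ and $u$ is a vertex of $Z_c$ outside $D(c,T)$, then $d'(b,u)\le R$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If $u$ is a line, use (P2).
Otherwise (P1) leads to two parallel lines, which meet $b$ in different points.
This gives two edge-disjoint paths from $u$ to $b$ of length at most $3s$.

(ii) If $u$ is a point, use (P3). Suppose it is not.
If $\rho=3$, then $u$ reaches a point in at most $s-1$ steps in $G-e$, and (P3) adds at most $2s+\rho$.
If $\rho=1$, extend the two paths of (P1) by the odd paths to $Q$.
These use different lines, since a line has only one point in each point tree.
So we get two walks of length at most $R$ that share at most the link containing $Q$.

(iii) Here $T$ is a half tree, and $u$ lies on the stem of a point $P$ that is on no line of $T$, at distance at most $t-1$ from $P$.
One path from $b$ to $u$ uses the bridge from $b$ to $Z_c$ and continues in $Z_c$. It has length at most $3s$.
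For a second path, take a line $a$ through $P$ that belongs to a whole tree.
The point $a\cap b$ is not in $Z_c$, since $P\notin b$.
Go from $b$ through $a\cap b$ and $a$ to $P$, and then along the stem to $u$.
This has length at most $3s+t-1\le R$ and shares no edge with the first path.
\end{proof}

The next lemma deals with the two half trees of slope $0$. It is the reason why the basis $(w_i^c)$ depends on $c$.

\begin{lem}\label{lem-cross}
Let $\rho=3$, and let $T,T'$ be the two half trees.
Suppose that $u$ is in $T$ or inside a bridge ending in $T$, and that $v$ is in $T'$ or inside a bridge ending in $T'$.
Then $d'(u,v)\le k$.
\end{lem}
\begin{proof}
Recall that $k=4s+1$ and $R=3s+2$.
Let $a$ be a line of $T$. Then $a^*$ is a line of $T'$, and every point tree has a link from a point of $a$ to a point of $a^*$. Hence
\begin{equation}\label{c1}
d'(a,a^*)\le 2s+3.
\end{equation}

Let $b\ne a^*$ be a line of $T'$. Let $\delta$ be the difference of the intercepts of $a^*$ and $b$, and let $i=i(a,b)\ge2$ be its first nonzero position.
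Choose $c$ with $c_j=\delta_j$ for all $j>i$, so that $w_i^c=\delta$.
The words of the points of $a$ and $b$ in $Z_c$ then differ exactly in positions $1$ and $i$.
We can choose $c_1$ so that both points are shallow, and then their distance in $Z_c$ is $2i$.
As $c_2$ is still free, this works in two point trees. Hence
\begin{equation}\label{c2}
d'(a,b)\le 2s+2i.
\end{equation}

We deduce that
\begin{equation}\label{c3}
\mbox{if $e\notin E(T')$, then $d'(a,w)\le R$ for every vertex $w$ of $T'$.}
\end{equation}
If $w$ is $a^*$ or an ancestor of $a^*$, this follows from \eqref{c1}.
Otherwise let $b$ be a line at or below $w$, at distance $h$ from $w$.
Then $w$ lies on the path from $a^*$ to $b$ in $T'$.
So \eqref{c1} and \eqref{c2} give the bounds $2s+3+2(s+1-i)-h$ and $2s+2i+h$ for $d'(a,w)$.
Their sum is $2R+1$, which proves \eqref{c3}.

Up to symmetry, there are now three cases.

\medskip
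\noindent{\it Case 1: $u\in T$ and $v\in T'$.}
We may assume that $e\notin E(T')$.
By (P1), $u$ reaches a line of $T$ in at most $s-1$ steps in $G-e$, and \eqref{c3} applies.

\medskip
\noindent{\it Case 2: $u$ is inside the bridge from a point $P$ to a line $a$, and $v\in T'$.}
Let $\alpha$ be the distance from $u$ to $P$ on the bridge.
The path from $u$ through $P$, $P^*$ and $a^*$ to $v$ has length at most $(s-1)+3+s+(2s-2)<k$, so we may assume that it contains $e$.
In particular, $e$ does not lie between $u$ and $a$. If $e\notin E(T')$, we are done by \eqref{c3}.
So let $e$ be on the path from $a^*$ to $v$ in $T'$.
For every line $b$ of $T'$ we have $d'(P,b)\le 3s$, by way of any line of nonzero slope through $P$.

Suppose that $v$ is not inside the stem of $a^*$.
Then we can descend from $v$ to a line $b\neq a^*$ without using $e$, and this takes $h\le s+1-i$ steps, where $i=i(a,b)$.
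Going through $P$, or through $a$ by \eqref{c2}, gives the bounds
$$\alpha+3s+h\quad\mbox{and}\quad (s-\alpha)+2s+2i+h$$
for $d'(u,v)$. Their sum is at most $8s+2=2k$.

Suppose that $v$ is inside the stem of $a^*$. Then $e=va^*$, and $v$ reaches the sibling $b$ of $a^*$ in three steps.
The line $b^*$ has distance $4$ from $a$ in $T$.
Going through $P$, or through $a$ and $b^*$ by \eqref{c1}, gives the bounds
$$\alpha+3s+3\quad\mbox{and}\quad (s-\alpha)+4+(2s+3)+3.$$
Their sum is $6s+13$, which is at most $2k+1$ because $s\ge5$.

\medskip
\noindent{\it Case 3: $u$ and $v$ are inside the bridges from $P$ to $a$ and from $Q$ to $b$, respectively.}
If $e$ lies between $u$ and $a$, or between $v$ and $b$, then $d'(P,Q)\le 2s+3$, by (P3) or by a path in a point tree. So $d'(u,v)\le 2(s-1)+2s+3=k$.

Otherwise $u$ reaches $a$ and $v$ reaches $b$ along their bridges. If $b=a^*$, we apply \eqref{c1}.
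So let $i=i(a,b)$, and let $\alpha,\beta\ge 1$ be the distances from $u$ to $P$ and from $v$ to $Q$.
By \eqref{c2} we have $d'(u,v)\le 4s+2i-\alpha-\beta$.
Thus we may assume that $\alpha+\beta\le 2i-2$, and so $|\alpha-\beta|\le 2i-4$.
Go from $u$ to $a$, then through $T$ to $b^*$, and then through $Q^*$ and $Q$ to $v$. This path has length
$$(s-\alpha)+2(s+1-i)+s+3+\beta\le k.$$
The symmetric path, from $v$ through $b$, $a^*$, $P^*$ and $P$ to $u$, also has length at most $k$.
The two paths are edge-disjoint since $b\ne a^*$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm-odd}}

\begin{proof}[\bf Proof of Theorem \ref{Thm-odd}]
By \eqref{crit} and Lemma~\ref{lem-girth}, it suffices to show that every pair $\{u,v\}$ is safe.
By Lemma~\ref{key}, we may assume that no $D(c,T)$ contains both $u$ and $v$.
In particular, they are not in the same tree or in the same bridge.
We may also assume that Lemma~\ref{lem-cross} does not apply to them.
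We prove that $d'(u,v)\le k$ for an arbitrary edge $e$.
Recall that $k=R+s-1$ and $R\ge 3s$.

\medskip
\noindent{\it Case 1: $u$ and $v$ are in line trees.}
The two slopes differ, so for $\rho=1$ we may assume that $v$ is in a half tree.
By (P1), $v$ reaches a line of its tree in $G-e$ in at most $s-1$ steps if $\rho=1$, and in at most $s$ steps if $\rho=3$.
Lemma~\ref{lem-dist}(i) now gives $d'(u,v)\le k$.

\medskip
\noindent{\it Case 2: $u$ and $v$ are in point trees.}
Suppose first that $\rho=3$, or that $e$ is not a link containing $u$ or $v$.
By (P1), $v$ reaches a point $Q$ of its tree in at most $s-1$ steps in $G-e$, and for $\rho=1$ we can choose $Q$ so that its link is not $e$.
Then Lemma~\ref{lem-dist}(ii) applies.

So let $\rho=1$, and let $e$ be a link containing $u$, say. Then $u$ is a point.
Let $a$ be the line of slope $0$ through $u$, and let $Q$ be its point in the tree of $v$.
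If $Q$ and $v$ have distance at most $2s-1$ in that tree, then $d'(u,v)\le 4s-1=k$.
Otherwise $Q$ and $v$ are deep points whose words differ in position $n$.
The sibling of $a$ is at distance $2$ from $a$.
Its point in the tree of $v$ is shallow and agrees with $v$ in position $n$, so that point is within distance $2s-3$ of $v$.
Hence $d'(u,v)\le s+2+s+(2s-3)=k$.

\medskip
\noindent{\it Case 3: $u\in Z_c$, and $v$ is in a line tree $T$ or inside a bridge between $T$ and $Z_c$.}
Since $u\notin D(c,T)$, the tree $T$ is a half tree.
If $v$ reaches a line of $T$ in at most $s-1$ steps in $G-e$, we apply Lemma~\ref{lem-dist}(iii).
Otherwise $v$ is inside a bridge that contains $e$, and $v$ reaches $Z_c$ along it. Then $d'(u,v)\le (s-1)+2s$.

\medskip
\noindent{\it Case 4: $v$ is inside the bridge from a point $Q$ to a line $b$, and $u$ is in a tree containing neither $Q$ nor $b$.}
Let $u$ be in a line tree. Its slope differs from that of $b$.
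By Lemma~\ref{lem-dist}(i), we may assume that $e$ lies between $v$ and $b$.
If the tree of $u$ is whole, it has a line through $Q$, and so $d'(Q,u)\le 3s$.
Otherwise it has a line through $Q$ or $Q^*$, and so $d'(Q,u)\le \rho+s+(2s-2)\le R$.

Now let $u$ be in a point tree.
The bridge from $b$ to this tree, continued in the tree, is a path from $b$ to $u$ of length at most $3s$.
This path suffices if $e$ lies between $v$ and $Q$ or on the link of $Q$.
In the other cases Lemma~\ref{lem-dist}(ii) suffices, unless $\rho=1$ and $e$ is a link containing $u$.
In that event, let $a$ be the line of slope $0$ through $u$.
We have $d'(b,a)\le 2s$, through the point $a\cap b$ or through the tree of slope $0$. Hence $d'(b,u)\le 3s$.

\medskip
\noindent{\it Case 5: $u$ and $v$ are inside the bridges from $P$ to $a$ and from $Q$ to $b$, respectively.}
The lines $a,b$ have different slopes or are in the same tree. Note that $k=2(s-1)+2s+\rho$.
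Suppose that $e$ is in no line tree, and that it lies neither between $u$ and $a$ nor between $v$ and $b$.
Then $d'(a,b)\le 2s+\rho$, by (P2) or by a path in a line tree, and we are done.

So by symmetry we may assume that $e$ is in a line tree or lies between $u$ and $a$.
Then $u$ reaches $P$ and $v$ reaches $Q$ along their bridges.
If $P,Q$ are in the same tree, then $d'(P,Q)\le 2s$.
If not, then (P3) gives $d'(P,Q)\le 2s+\rho$, unless $\rho=1$ and the odd path from $P$ to $Q$ contains $e$.

In this remaining situation $a$ is the line $PQ^*$.
The even path avoids $e$, and it suffices unless $u$ is adjacent to $a$ and $v$ is adjacent to $b$. So assume both adjacencies.
Of the two lines through $P$ and $P^*$ with the slope of $b$, let $a_1$ be the one whose intercept agrees with that of $b$ in position $1$.
Then $a_1$ is present, and it is within distance $2s-2$ of $b$ in their tree.
Moreover $a_1\ne a$, because the line through $Q^*$ with the slope of $b$ is $b^*$.
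Going through $P$, $a_1$ and $b$, we obtain
$$d'(u,v)\le (s-1)+1+s+(2s-2)+1=k.$$

These cases cover all pairs, so $G$ is $k$-GMD.
\end{proof}

The value $k=17$ corresponds to $\rho=3$ and $s=4$, where the last estimate in Case~2 of Lemma~\ref{lem-cross} fails.
One example of diameter $17$ would complete the proof of \eqref{conj}.
It also remains open whether Theorem~\ref{Thm-even} extends to all odd diameters.

\end{document}
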